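# A strictly Frank-Kasper decagonal quasicrystal on the Penrose tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Penrose-tiling model of Roth and Henley for a binary decagonal quasicrystal contains sites that are not of Frank-Kasper type. We remove these sites and prove that every Q/K/S (hexagon-boat-star) tiling has a decoration in which all Voronoi cells are Frank-Kasper polyhedra. On the Penrose tiling this gives a strictly Frank-Kasper quasicrystal with polygonal acceptance domains and perfect matching rules. In a second variant, every tile reshuffling conserves the number of atoms of each coordination. Its tiling entropy is at least 0.0342 per atom, above the maximum 0.0281 of the triangle-rectangle model.

## 1. Introduction

We call a structure *strictly Frank-Kasper* if its Voronoi cells are simple polyhedra with only pentagonal and hexagonal faces, and no two hexagons of a cell are adjacent. There are four such cells, with Z = 12, 14, 15 and 16 faces (Frank and Kasper, 1958, 1959).

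Roth and Henley (1997) found a decagonal phase of nearly this kind in simulations of a binary liquid, and idealized it in two ways.

Their *two-level* model uses three tiles, Q, K and S. It includes the Penrose tiling, which has polygonal acceptance domains, and it has local reshufflings. However, each K tile contains three non-Frank-Kasper sites, about 5% of all atoms. Also, the reshuffling Q+S ↔ 2K does not conserve atoms.

Their *triangle-rectangle* (T/R) model has only Frank-Kasper sites. Its known decagonal quasiperiodic version has fractal acceptance domains (Cockayne, 1995), and it is rearranged by nonlocal "zipper" moves (Oxborrow and Mihalkovič, 1995).

Decagonal Frank-Kasper order has since been observed in Zn-Mg-rare-earth alloys (Abe, Sato and Tsai, 1999) and in soft matter (Liu et al., 2022). The ab initio model of Mihalkovič et al. (2011) uses the T/R tiling, whose entropy was computed by de Gier and Nienhuis (1998). The dodecagonal Frank-Kasper models (Sadoc and Mosseri, 2016) use square-triangle tilings, where fractal domains and zippers again appear (Baake, Klitzing and Schlottmann, 1992; Oxborrow and Henley, 1993).

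This paper shows that strict Frank-Kasper order needs neither fractal domains nor zippers. The essential step is to place a column of hexagonal antiprisms halfway between the two positions of a vertex that can flip. Sec. 2 gives the decoration, Sec. 3 the quasiperiodic model, and Sec. 4 the reshufflings and the entropy. The Voronoi cells are determined in the Appendix. All results are geometric, and no interatomic potential is assumed.

## 2. Decoration Models

We identify the plane with ℂ and put e_j = exp(2πij/5), with indices mod 5. Let τ = (1+√5)/2. The Penrose edge has length 1, the stacking period is c, and

ℓ = 2τ⁻¹ sin 36° = 0.7265.

### 2.1 Basic Nets

A *net* is an edge-to-edge tiling by the following equilateral polygons of side ℓ:

- the regular pentagon, with inradius 1/2 and circumradius τ⁻¹;
- the barrel hexagon, with angles 108°, 108°, 144°, 108°, 108°, 144°;
- the rhombus with acute angle 36°;
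- the five-pointed star with notches γ_j = τ⁻²e_j and tips μ_j = τ⁻¹(e_j + e_{j+1}).

Pentagons and hexagons are called *column faces*. We require that no two rhombi share a side, and that each star have a pentagon in every notch and three column faces at every tip.

Atoms are placed in the layers A (height 0), X (heights ±c/4) and B (height c/2), repeated with period c:

1. Each vertex carries a B atom.
2. The centre of each column face carries an atom in every X layer.
3. Each side shared by two column faces carries an A atom at its midpoint.
4. Each 36° corner contains an A atom on its bisector, at distance τ⁻² from the vertex.

Stars need one further step. Move each notch, with its B atom, from τ⁻²e_j to e_j/2, and join consecutive notches. This divides the star into five triangles and a small pentagon. The small pentagon is also a column face, and receives X atoms at its centre.

To list the vertex types, measure angles in units of 36°. Column faces have corners 3 or 4. Rhombi have corners 1 or 4, and are never consecutive around a vertex. The only ways to reach a total of 10 are:

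- (a) three column faces, with corners 3, 3, 4;
- (b) three column faces with corners 3, and an acute corner;
- (c) two column faces with corners 3, and an obtuse rhombus corner;
- (d) two column faces with corners 4, alternating with two acute corners.

Star tips are of type (b). We count the moved notches as type (d), since two column faces alternate there with two triangles.

**Theorem 1.** *For every net and every c with 0.8 ≤ c ≤ 1.6, the decorated structure is strictly Frank-Kasper, with the coordination numbers of Table I. This remains true under all sufficiently small displacements of the atoms.*

The proof is in the Appendix. The range of c includes the value 1.04 found by Roth and Henley and the value 1.14 of Zn-Mg (Mihalkovič et al., 2011).

*Table I. Coordination numbers.*

| Layer | Site | Z |
|---|---|---|
| X | pentagon; hexagon | 12; 14 |
| B | type (a); (b); (c); (d) | 15; 16; 14; 12 |
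| A | midpoint of a side | 12 |
| A | rhombus corner at a vertex of type (b); of type (d) | 15; 14 |
| A | star tip | 16 |

For a binary model we follow Roth and Henley: sites with Z ≤ 14 hold small atoms and the others hold large atoms.

### 2.2 Two-Level Tiling

Up to a rigid motion, a two-level tile is specified by a set of *spokes* e_j, j ∈ J, drawn from its centre. The tile is the union of the Penrose rhombi spanned by consecutive spokes. An S tile has all five spokes, a K tile lacks one, and a Q tile lacks two non-adjacent ones. The vertex e_j is *reflex*, with angle 216°, when j−1, j, j+1 all lie in J.

All tile angles are multiples of 72°. We can therefore centre a regular pentagon on each vertex so that its sides perpendicularly bisect the tile edges. This is the pentagon packing used by Roth and Henley.

In each tile the pentagons leave one gap. Its vertices are the γ_j with j ∈ J, with μ_j inserted whenever j and j+1 both lie in J. The gap is a rhombus in Q and a star in S. In K it is boat-shaped, which a net does not allow.

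A *marking* of a tile is a subset M ⊂ J such that J∖M is the spoke set of a Q tile. Thus Q has only the empty marking, K has two markings, and S has five. Every marked spoke ends at a reflex vertex. For each j ∈ M, apply the following rule:

> Delete γ_j and the two sides meeting there, and draw the side γ_{j−1}γ_{j+1}.

The new side has length 2τ⁻² sin 72° = ℓ. The pentagon at e_j grows into the convex hull of itself and its inversion through the point τe_j/2. This hull is a barrel hexagon centred at τe_j/2. What remains of the gap is the gap belonging to J∖M, which is a rhombus.

An S tile may instead keep its star. We then call it *centred*.

**Theorem 2.** *Take any two-level tiling. Mark every K tile in either way, and mark or centre every S tile in any way. The result is a net, so its decoration is strictly Frank-Kasper for 0.8 ≤ c ≤ 1.6.*

*Proof.* A vertex is reflex in at most one tile, so no pentagon is altered twice. Each remaining gap is a rhombus or a star in the interior of its own tile, so different gaps do not touch. The notches of a star hold the pentagons at the reflex vertices of its tile. Its tip μ_j meets the column faces belonging to e_j, e_{j+1} and e_j + e_{j+1}. Hence Theorem 1 applies. ∎

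The Q tile and the centred S tile carry the decorations of Roth and Henley, up to small shifts. The marked K and S tiles differ from theirs.

## 3. Quasiperiodic Model and Stoichiometry

We use the standard description of the Penrose tiling (de Bruijn, 1981; Baake and Grimm, 2013). For x = Σ n_j e_j with integers n_j, put x* = Σ n_j e_{2j}, and call Σ n_j mod 5 the *index* of x. Let Π be the pentagon with vertices e_j, and fix a generic offset φ. The Penrose vertices are the points of index 1, 2, 3, 4 for which x*−φ lies in Π, −τΠ, τΠ, −Π respectively.

The following facts about this tiling are known.

- Vertices of index 1 or 4 are the centres of the two-level tiles, and the others are their corners.
- The reflex corners are exactly the vertices where a thin rhombus has its outer obtuse corner (de Bruijn's type D).
- The inflated tiling is τ times the tiling with offset −τφ. Deflation is a local operation.
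- The arrow rules admit exactly the Penrose tilings, including the limits of those above.

### 3.1 Acceptance Domains and Matching Rules

For a centre x of index 1, put p_k = (x*−φ)·e_k*, where the dot is the planar scalar product. The condition that x + e_k be a vertex gives

spoke k is present ⇔ p_k < 1/(2τ).  (1)

The five lines p_k = 1/(2τ) are the diagonals of Π. They cut it into a central pentagon −τ⁻²Π (S tiles), five acute triangles (K tiles) and five obtuse triangles (Q tiles). Index 4 follows by inversion. The areas give the numbers of tiles per Penrose rhombus:

f_Q = τ⁻⁴,  f_K = τ⁻⁵,  f_S = τ⁻⁵/√5.  (2)

Define the structure Λ as follows. Centre every S tile. In every K tile, mark the spoke lying 144° counterclockwise from the missing spoke.

**Theorem 3.** *For 0.8 ≤ c ≤ 1.6, Λ is strictly Frank-Kasper and has these properties.*

*(i) It has finitely many site classes, each with a polygonal acceptance domain. Its diffraction is pure point and tenfold symmetric.*

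*(ii) The atom positions enforce perfect matching rules. That is, there is a radius R such that any point set whose R-patches are all translates of patches of Λ is this same decoration of a Penrose tiling.*

*Proof.* (i) A site inside a tile has a fixed offset from the tile centre, so its domain is one of the eleven pieces of ±Π. This includes the hexagonal columns. The domain of a mid-edge site is the intersection of two translated vertex domains. The domain of the pentagonal columns at tile corners is ±τΠ with five translated K triangles removed.

Thus each layer is a finite union of translated regular model sets from one cut-and-project scheme, and the diffraction is pure point (Hof, 1995). Both the decoration rule and the Penrose patch frequencies are invariant under rotation by 36°.

(ii) We first recover the Penrose tiling locally from the atoms. The X layers are those that repeat after c/2. Of the other two layers, only B contains Z14 atoms, and these occur within a bounded distance of every point. So the layers can be identified locally. The centres of the S tiles are then the columns surrounded by five B atoms at projected distance 1/2.

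These centres are the points of index 1 with x*−φ ∈ −τ⁻²Π, and those of index 4 with x*−φ ∈ τ⁻²Π. Write x = τ³y. Since (τ³)* = −τ⁻³ and τ³ has index 2, the two conditions become

- y has index 3 and y* + τ³φ ∈ τΠ;
- y has index 2 and y* + τ³φ ∈ −τΠ.

The S centres are therefore exactly the two-level corners of the thrice inflated tiling.

Joining those that differ by ±τ³e_j gives the inflated two-level tiles. The division into Penrose rhombi is unique for K and S. For Q it is fixed by which corners are reflex in a neighbouring tile. Three deflations now return the original tiling, and every step is local.

Finally, take R larger than c plus the ranges needed to recover the tiling, check its arrows and redecorate it. A point set with the R-patches of Λ has period c. It yields a tiling that obeys the arrow rules, and it coincides with the decoration of that tiling. ∎

### 3.2 Stoichiometry

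Consider a tile with m marks, so that m = 0, 1, 2 for Q, K and marked S. It has 6+2m edges and angle sum (2+m)·360°. Per period it contributes:

- 4+2m X atoms, with 2m counted as Z14 because its marks create m hexagons;
- 3+m A atoms on its boundary and 2m at midpoints inside it, all Z12;
- two Z14, two Z15 and two Z16 atoms belonging to its rhombus;
- 2m vertices of type (a), which are Z15.

Its content is therefore

(N₁₂, N₁₄, N₁₅, N₁₆) = (7, 2, 2, 2) + m(3, 2, 2, 0).  (3)

A centred S tile contains (20, 0, 0, 10). Combining these with (2) gives Table II.

*Table II. Compositions on the Penrose tiling.*

| S tiles | Atoms per Penrose rhombus | Z12 | Z14 | Z15 | Z16 | Mean Z |
|---|---|---|---|---|---|---|
| centred (Λ) | 4.9098 | 0.556 | 0.133 | 0.133 | 0.178 | 13.378 |
| marked | 4.7889 | 0.511 | 0.187 | 0.187 | 0.115 | 13.396 |

The fractions of large atoms are 0.311 and 0.302, close to that of the original two-level model.

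## 4. Random Tilings

In this section every S tile is marked.

### 4.1 Reshuffling

A reshuffling acts at a reflex vertex O + e_j of a tile with centre O, when this vertex faces a thin rhombus of a tile with centre O′ = O + τe_j. The first tile loses the spoke e_j and the second gains the spoke −e_j. The shared vertex moves to O′ − e_j. This covers both Q+S ↔ 2K and Q+K ↔ K+Q.

A *hop* moves one mark to an adjacent spoke of the same tile, so as to give another marking.

**Theorem 4.** *Every reshuffling can be carried out by hops within one tile, followed by a relabelling that moves no atom. Each step conserves N₁₂, N₁₄, N₁₅ and N₁₆ and gives a strictly Frank-Kasper structure.*

*Proof.* Hops connect the two markings of K, and also the five markings of S. They conserve the content by (3). Every spoke ending at a reflex vertex belongs to some marking, so we may first arrange that j ∈ M.

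Now reshuffle, drop the mark j from the first tile, and mark the new spoke of the second. The set J∖M is unchanged in both tiles, so their rhombi and their other hexagons are unchanged. The hexagon at the shared vertex is centred at (O+O′)/2 before and after the move. It is centrally symmetric, so it too is unchanged. The two nets are identical. ∎

A hop is a small motion. In each period one B atom moves by 0.449, two columns shift by 0.191, and three A atoms shift by at most 0.225. If species are tied to coordination, two neighbouring pairs of small and large atoms must also be exchanged.

### 4.2 Entropy

As for the T/R model, we count structures of period c and divide the logarithm of their number by the number of atoms in one period.

**Theorem 5.** *At zero phason strain, and at the fixed composition in the second row of Table II, these strictly Frank-Kasper structures have entropy at least*

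τ⁻⁵(ln 3 + (ln 5)/√5) = 0.16396

*per Penrose rhombus. This is 0.0342 per atom, or 0.2018 per unit area.*

*Proof.* We first show that in a Penrose tiling both reflex vertices of a K tile face Q tiles. By symmetry, take a K tile of index 1 that lacks spoke 4, and consider its reflex vertex on spoke 1. The neighbouring centre has index 4, and its coordinates in (1) are

p′_k = τ⁻¹ e₁*·e_k* − p_k.

Since p₃ + p₄ = τ⁻¹p₁ and p₁ < 1/(2τ) < p₄, we have

p′₁ = τ⁻¹ − p₁ > 1/(2τ),

p′₃ = τ⁻¹(1/(2τ) − p₁) + p₄ > 1/(2τ).

The neighbour lacks two spokes, so it is a Q tile.

Join each K to the Q tiles that its reflex vertices face. Each K has degree two. Each Q has degree at most two, because it has two thin rhombi. The components of this graph are paths or cycles. Orient each component and pair every K with the next Q. The resulting pairs are disjoint.

Each pair admits three nets. Two come from the markings of its K. For the third, reshuffle the pair and mark the new K at the reflex vertex that was not created by the move. This net differs from the first two, since it has a pentagonal column at the moved vertex. Each S tile admits five nets.

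These choices are independent, because no outer boundary of a pair changes. They give distinct structures, which have equal contents by (3). Every tiling used differs from the Penrose tiling by flips in disjoint pairs, so it has zero phason strain. The entropy per Penrose rhombus is thus at least f_K ln 3 + f_S ln 5. Dividing by 4.7889 atoms, or by the mean rhombus area 0.8123, gives the other two values. ∎

For comparison, the Bethe Ansatz maximum of the T/R entropy is

½[ln(5⁵/4⁴) − 2√5 ln τ] = 0.1750

per vertex (de Gier and Nienhuis, 1998). At this maximum each vertex accounts for 4τ⁻² triangles of three atoms and τ⁻³ rectangles of seven atoms. That is 6.2361 atoms in an area 1.0041. The T/R entropy is therefore 0.0281 per atom, or 0.1743 per unit area. Our lower bound exceeds these values by 22% and 16%.

## 5. Discussion

### 5.1 Summary

One hexagonal column in each K tile makes the two-level model strictly Frank-Kasper. To our knowledge, Λ is the first strictly Frank-Kasper structure with non-crystallographic symmetry and polygonal acceptance domains. Two further columns in each S tile make all reshufflings conserve atoms.

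### 5.2 Comparison to Other Structure Models

Both ingredients have precedents. Pentagonal and hexagonal columns coexist in classical layered phases such as the P phase (Frank and Kasper, 1959). Mihalkovič and Widom (2004) described such crystals as intermediate between decagonal and dodecagonal order.

Planar tilings by rhombi, pentagons and barrel hexagons, and their flips, were studied by Fujita (2009, and references therein). Losev (2007) noted that cutting a pentagon from each hexagon leads to a variant of the pentagonal Penrose tiling. Our contribution is the use of these tilings as Frank-Kasper layers, and the theorems above.

Mihalkovič et al. (2011) tried several boat decorations for Zn-Mg and set them aside because the best cost about 0.1 eV per boat. They make no claim about Frank-Kasper coordination there, and we have not compared their candidates with ours site by site.

### 5.3 Beyond the Ideal Geometry

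We have not shown that any potential stabilizes these structures. The coordinates are unrelaxed, and the barrel hexagons are elongated. At c = 1.04 the neighbour distances run from 0.449 to 0.850, against 0.449 to 0.727 in the ideal Q and centred S tiles.

The entropy of Theorem 5, like the T/R entropy, belongs to periodic stackings and grows with area. An entropy proportional to volume would require a hexagonal column to hop between one layer and the next. Whether this can happen with only Frank-Kasper sites remains open.

## Appendix: Proof of Theorem 1

We list a set of tetrahedra, show that they form the Delaunay triangulation, and count those around each edge. Put h = c/4 and w = h², so that 0.04 ≤ w ≤ 0.16. The A and B layers are mirror planes. It therefore suffices to consider one slab, which we place with A, X, B at heights −h, 0, h.

### A.1 Rings and Tetrahedra

In projection, each column is surrounded by a *ring*. In it the B atoms at the vertices of the face alternate with the A atoms on or just outside its sides. Consecutive ring atoms are called *partners*. Their projected distance is ℓ/2 or τ⁻².

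Ring atoms are of two kinds.

- A *midpoint atom* is an A atom on a side or a B atom of type (d). It has two partners and projects to their midpoint. It lies in two rings, whose centres are on opposite sides of the line through its partners, at distance at least 1/2 from the atom. Two midpoint atoms are never partners.
- Every other ring atom is a *cap atom*. It has three partners and projects strictly inside their triangle, since the angles between them are all among 72°, 108°, 126° and 144°.

In any ring, the two neighbours of an atom subtend at least 108° at that atom. Their squared distance is therefore at least (ℓ sin 54°)² = 0.3455.

Take the following tetrahedra and their mirror images:

- *axial*: two successive X atoms of a column, and two successive ring atoms of the layer between them;
- *ring*: an X atom and three consecutive atoms r₋, r₀, r₊ of its ring;
- *cap*: a cap atom and its three partners, which form the base;
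- *rhombic*: the two A atoms of a rhombus and its two obtuse vertices.

### A.2 Circumcentres

For a ring or cap tetrahedron, the *majority layer* is whichever of A and B contains more of its vertices. Let u be 2h times the height of the circumcentre, measured towards that layer. The layer itself lies at u = 2w.

Let x be the projected circumcentre. Up to a common constant, the squared distance to an atom projecting to r is

- |x−r|² − u in the majority layer;
- |x−r|² + u in the opposite layer;
- |x−r|² − w in the X layer.

For a cap, write the projected apex as p = Σ λ_i t_i, a convex combination of the base vertices. Equating distances gives u = ½ Σ λ_i |t_i − p|². The same formula holds for a ring tetrahedron whose middle atom is a midpoint atom. In both cases

0.0659 < ℓ²/8 ≤ u ≤ τ⁻⁴/2 < 0.0730 < 2w.  (A1)

For a general ring tetrahedron, put the column at the origin and write r₀ = αr₋ + βr₊. Equating distances gives 2r_±·x = |r_±|² + w − u and 2r₀·x = |r₀|² + w + u. Hence

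u = [α|r₋|² + β|r₊|² − |r₀|² + (α+β−1)w] / (1+α+β).  (A2)

In a pentagonal ring the atoms are 36° apart, at radii 1/2 or ρ = τ⁻¹. Those at radius 1/2 are midpoint atoms. This holds in and around stars as well.

In a hexagonal ring the positions are as follows, up to reflection in the two axes:

| Site | Position | Displaced position |
|---|---|---|
| 108° vertex | U = (0.69098, 0.36327) | |
| 144° vertex | V = (0, 0.58779) | |
| A atom of a side UU | E = (0.69098, 0) | E′ = (0.80902, 0) |
| A atom of a side UV | F = (0.34549, 0.47553) | F′ = (0.38197, 0.58779) |

The displaced position applies when the side borders a rhombus. By the list of vertex types, U has at most one displaced neighbour. The vertex V has none or two, and with two it is a midpoint atom. Table III therefore covers all remaining cases.

*Table III. Formula (A2) when r₀ is a cap atom. The first three rows give radii.*

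| r₋, r₀, r₊ | α | β | u |
|---|---|---|---|
| ½, ρ, ½ | 0.7639 | 0.7639 | 0.2088w |
| ½, ρ, ρ | 0.7639 | 0.6180 | 0.0189 + 0.1604w |
| ρ, ρ, ρ | 0.6180 | 0.6180 | 0.0403 + 0.1056w |
| U, E′, U | 0.5854 | 0.5854 | 0.0272 + 0.0787w |
| U, F′, V | 0.5528 | 0.6584 | 0.0330 + 0.0955w |
| F, V, F | 0.6180 | 0.6180 | 0.0365 + 0.1056w |
| E, U, F | 0.6180 | 0.7639 | −0.0212 + 0.1604w |
| E′, U, F | 0.5279 | 0.7639 | 0.1273w |
| E, U, F′ | 0.6584 | 0.6180 | 0.0038 + 0.1214w |

In every row α + β > 1 and

−0.022 < u < 0.058.  (A3)

Only the row E, U, F can be negative, and there both neighbours are midpoint atoms. By (A1), any two consecutive ring tetrahedra therefore satisfy

u + u′ > 0.  (A4)

### A.3 The Delaunay Property

Suppose two tetrahedra lie on opposite sides of a common face. The face is *strictly locally Delaunay* if the fourth vertex of each lies outside the circumsphere of the other. The spheres through a face have their centres on one line normal to it, so either of the following tests suffices:

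- (T1) The face is not vertical, and the upper tetrahedron has the higher circumcentre.
- (T2) Some sphere through the face has both fourth vertices strictly outside it.

There are six kinds of face. Each belongs to exactly two of our tetrahedra. We check that these lie on opposite sides and pass one of the tests.

1. *Two X atoms and a ring atom r.* Two axial tetrahedra meet here, on opposite sides because the ring winds around the column. Take the sphere through the face whose centre is (|r|²+w)r/(2|r|²), in the layer of r. A fourth vertex r′ is outside it if (r·r′)(1 + w/|r|²) < |r′|² + w. This follows from r·r′ < min(|r|², |r′|²). The latter holds because the squared radii differ by at most 0.310, while |r−r′|² > 0.345. So (T2) applies.

2. *X, r₋, r₊.* An axial and a ring tetrahedron meet here. The axial one lies towards the majority layer. The ring one lies on the other side, since α + β ≥ 1 puts r₀ on or beyond the line r₋r₊. The axial circumcentre is at u = 2w, so (A1) and (A3) give (T1).

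3. *X, r₀, r₊.* Two consecutive ring tetrahedra meet here. Suppose r₀ is at height −h. Above the projection of r₋, the plane of the face has height −h(1+β)/α, which is less than h. Hence each of the two tetrahedra lies towards its own majority layer. These layers are opposite, and (A4) is (T1).

4. *r₋, r₀, r₊, with r₀ a midpoint atom.* This face is vertical and separates ring tetrahedra of two columns. The sphere through it with centre projecting to r₀ has u < 0.073. An X atom at projected distance d ≥ 1/2 from r₀ lies outside this sphere, because d² − w ≥ 0.09 > u. So (T2) applies.

5. *A slanted face of a cap.* The cap lies towards its base layer. The other tetrahedron is of ring or rhombic type. Its fourth vertex projects beyond the base edge (for the ring type, because α + β > 1), so it lies on the other side. For the ring type, (A1) and (A3) give (T1). A rhombic tetrahedron has its A atoms at distance 0.3090 from the rhombus centre and its B atoms at 0.2245. Its circumcentre has |u| = (0.3090² − 0.2245²)/2 < 0.023, which again gives (T1).

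6. *The base of a cap.* The other tetrahedron is its mirror image, and u < 2w is (T1).

Since every face has one tetrahedron on each side, all generic points of space are covered the same number of times. The B plane is tiled exactly once by sections of axial tetrahedra and bases of caps. All other tetrahedra meet that plane only in edges or vertices. The covering number is therefore one, and the tetrahedra triangulate space.

Delaunay's lemma states that if every face of a triangulation is strictly locally Delaunay, then each closed circumscribed ball contains only the four vertices of its tetrahedron (Delaunay, 1934). So the Voronoi cells are simple and dual to our triangulation. A Voronoi face has as many sides as there are tetrahedra around the corresponding edge.

### A.4 Coordination Shells

We count the tetrahedra around each kind of edge.

- An X–X edge has five or six, according to its column.
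- An edge from an X atom to a ring atom has two axial and three ring tetrahedra, so five.
- An edge within the A or B layer receives three tetrahedra from each adjoining ring and two from each adjoining cap base. A rhombic edge receives two more. The total is six between two rings, five between a ring and a cap, and six for a rhombic edge.
- An A–B edge of a rhombic tetrahedron also lies in two ring tetrahedra and two caps, so it has five.
- Any other A–B edge lies in four ring tetrahedra, and in one cap for each end that is a cap atom. It has five or six, since two midpoint atoms are never partners.

Thus every edge is fivefold or sixfold. The sixfold edges are:

- (i) the X–X edges in hexagons;
- (ii) the edge joining the two partners of a midpoint atom;
- (iii) the two horizontal edges of a rhombic tetrahedron;
- (iv) the edges, upward and downward, from a vertex of type (b) to the A atom in its acute corner.

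No triangle contains two of these. A triangle with an X vertex contains two fivefold edges from X atoms to ring atoms. A face of kind 4 has two fivefold edges at its midpoint atom. Every other triangle is a face of a cap. A cap contains no edge of kind (i) or (ii), and at most one each of kinds (iii) and (iv). Both occur only when the apex is an A atom of a rhombus, and they are then opposite edges of the cap.

Hence no Voronoi cell has adjacent hexagons. By Euler's formula, Z is 12 plus the number of sixfold edges at the atom, and counting (i)–(iv) gives Table I.

Finally, there are only finitely many shapes of adjacent tetrahedra, and the side and Delaunay conditions all hold strictly. They therefore persist under uniformly small displacements. ∎
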